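# The quenching line of the generalized Minority Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the generalized Minority Game, in which $N$ agents adapt mixed strategies to an attendance level $\mu$, with a prize-to-fine ratio $G$. We take $N\to\infty$ and then let the size of the strategy updates tend to zero. The boundary of the quenched region is obtained in closed form for an arbitrary initial distribution of strategies. For a uniform start, quenching occurs if $G>1$ or $|\mu-1/2|>1/[2(1+G)^2]$. On the other side of this boundary we prove that the attendance matches $\mu$, and that a finite fraction of the agents keeps updating, for a time exponential in $N$. When the updating threshold is exactly zero, this time bound assumes a rational $G$. In part of that region the apparent equilibrium is only metastable. We also show that the critical prize of the Bar Attendance Model tends to 1.

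## I. INTRODUCTION

A population that competes for a limited resource can coordinate itself without any communication among its members. The standard examples are Arthur's bar problem [1] and the Minority Game [2]. In the evolutionary game of Johnson *et al.* [3], and in its version without a memory register [4], each agent plays a mixed strategy and keeps an account of her gains. She modifies the strategy when the account falls below a threshold.

This adaptation may stop before coordination is achieved. Johnson, Leonard, Hui and Lo [5] observed that it does so when the bar is large enough. Burgos, Ceva and Perazzo [6,7] called the effect *quenching* and studied it in a generalized Minority Game (GMG) with attendance level $\mu$ and prize-to-fine ratio $G$. The central result of Ref. [7] is a phase diagram in the $\mu$–$G$ plane. Its critical line was found numerically for uniformly distributed initial strategies. The analytic treatment given there is a balance of prizes and fines for a population that shares a single strategy.

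Other theoretical work has dealt mostly with the shape of the strategy distribution. Lo, Hui and Johnson [8] gave a self-consistent theory for $\mu=1/2$ and left freezing for future study. A thermal description based on a cost function appeared in Ref. [9]. Hod and Nakar [10] found a change from segregation to clustering when the prize is smaller than the fine, which was analyzed with time-dependent random walks [11] and with a three-group model [12]. To our knowledge the quenching line has not been derived from the dynamics, and the persistence of the unquenched regime has not been proved.

Here we do both. The picture of an account as a random walk with an absorbing boundary is taken from this literature, in particular Refs. [7,11]. The qualitative explanation of the quenched distribution is due to Refs. [6,7]. The main difficulty lies in the unquenched region. Configurations in which everybody gains can exist there, so no balance of prizes and fines excludes quenching, and one has to show that the dynamics avoids them. We deduce this from properties shared by all scaling limits of the dynamics, an idea borrowed from the stability theory of queueing networks [13].

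In Section II we define the GMG and state its phase diagram. Section III deals with the Bar Attendance Model (BAM) of Ref. [7]. The proofs are in Section IV, and Section V lists what remains open.

## II. THE GMG MODEL

There are $N$ agents and the bar has capacity $n$, with $n/N\to\mu\in(0,1)$. On day $t$ agent $i$ goes to the bar, $a_i(t)=1$, with probability $p_i(t-1)$, independently of the others. Otherwise $a_i(t)=0$. We put $u_t=1$ if the attendance $A(t)=\sum_i a_i(t)$ is at most $n$, and $u_t=0$ if the bar is crowded. The agent wins when $a_i(t)=u_t$. A winner gains $G>0$ points and a loser pays one.

We measure the account $x_i$ from the threshold, in units of $1+G$ points. A win then adds $1-\theta$ and a loss subtracts $\theta$, where
$$\theta=\frac1{1+G}.$$
Accounts start at a fixed value $d\ge0$. Ref. [7] uses $d=0$ and Ref. [6] uses $d>0$. When $x_i$ becomes negative the agent *updates*: $x_i$ is reset to $d$, and $p_i$ makes a step uniform in $(-\delta,\delta)$, with reflection at 0 and 1. We assume $0<\delta\le1/2$. The initial strategies are independent, with a common law $P_0$.

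As in Ref. [7], $M(t)=A(t)/N$, and $C_s(t)$ is the fraction of agents that update on day $t$. The system *quenches* if the total number of updates is finite. The phase diagram involves $P_0$ through two numbers,
$$\mu_-=\int\min(p,1-\theta)\,dP_0(p),\qquad \mu_+=\int\max(p,\theta)\,dP_0(p).\tag{1}$$

**Theorem 1.** *The probability of quenching tends to 1 as $N\to\infty$ in each of the following cases.*

*(a) $G>1$ and $P_0$ is not concentrated on $\{0,1\}$. Here $\mu$ and $\delta$ are arbitrary.*

*(b) $\mu>\mu_++3\sqrt\delta$, with $G$ arbitrary. The empirical distribution of the final strategies then converges in probability to the law of a variable $p_\infty$ that can be coupled with $p_0\sim P_0$ so that*
$$E\,|p_\infty-\max(p_0,\theta)|\le3\sqrt\delta.\tag{2}$$
*The same holds for $\mu<\mu_--3\sqrt\delta$, with $\min(p_0,1-\theta)$ in Eq. (2).*

Our main result is the converse. For $G<1$ let
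$$c_*=\frac{1-G}{1+G}\;\frac{\min(\mu,1-\mu)}{1+d}.$$

**Theorem 2.** *Let $G<1$ and $\mu_-<\mu<\mu_+$.*

*(a) For every $T_0$ there are $T_1$ and $\delta_0>0$ with the following property. If $\delta<\delta_0$, then with probability tending to 1 as $N\to\infty$ there is a day $t\in[T_0\delta^{-2},T_1\delta^{-2}]$ such that the average of $C_s$ over the first $t$ days is at least $c_*/2$.*

*(b) Assume that $d>0$ or that $G$ is rational. There are $T$ and $\delta_0>0$, and for each $\delta<\delta_0$ a constant $c>0$, with the following property. For large $N$, with probability at least $1-e^{-cN}$, between days $T\delta^{-2}$ and $e^{cN}$:*

- *$|M(t)-\mu|\le6\delta$ on every day;*
- *the average of $C_s$ over any stretch of at least $T\delta^{-2}$ days is at least $c_*/4$.*

For $G<1$ the critical lines are therefore $\mu=\mu_\pm$, in the limit $N\to\infty$ followed by $\delta\to0$. For uniform initial conditions Eq. (1) gives $\mu_+=1-\mu_-=\mu_{cr}$, with
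$$\boxed{\;\mu_{cr}(G)=\frac12+\frac1{2(1+G)^2}\;}\tag{3}$$
This line falls from 1 at $G=0$ to $5/8$ at $G=1$. Since every $\mu$ quenches for $G>1$, the boundary is completed by the whole segment $G=1$, $3/8\le\mu\le5/8$. The usual Minority Game, conjectured in Ref. [7] to be critical, is the midpoint of this segment.

By Eq. (2), the quenched distribution above the line (3) tends to a peak of weight $\theta$ at $p=\theta$, plus the uniform density on $(\theta,1]$. For $G=1$ the peak is the hump near $p=1/2$ seen in Ref. [7]. If all agents start from one strategy $p_0$, then $\mu_+=\max(p_0,\theta)$, so Eq. (1) covers both kinds of initial conditions considered there.

The attendance between the two lines can be described for every $G$, including $G=1$.

**Proposition 1.** *Let $\delta\le(1-\theta)/2$ and $\mu_-+4\sqrt\delta<\mu<\mu_+-4\sqrt\delta$. For each sufficiently large fixed $t$, the probability that $|M(t)-\mu|\le4\delta$ tends to 1 as $N\to\infty$.*

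The line where quenching becomes *likely* differs from the line where it becomes *possible*.

**Proposition 2.** *Let $N$ be large. If $\max(\mu,1-\mu)<\theta$, the GMG never quenches. If $\max(\mu,1-\mu)>\theta$, it quenches with positive probability from every state with all $p_i\in(0,1)$.*

For a uniform start and $G<1$ there is thus a band $\theta<\mu<\mu_{cr}$, of width $(1-\theta)^2/2$, in which the self-organized regime of Theorem 2 is metastable. It lasts exponentially long, although an irreversible exit is always available.

## III. THE BAM MODEL

In the BAM of Ref. [7] an agent has two accounts. One is scored on the days when she goes and the other on the days when she stays home. When either becomes negative, that account is reset and the strategy is updated as above.

**Proposition 3.** *Start the BAM from any state with all $p_i\in(0,1)$. If $G\le1$, it quenches with probability zero. If $G>1$ and $N$ is large, it quenches with positive probability.*

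The critical prize therefore tends to 1. This was conjectured in Ref. [7] for a population with a common strategy. The proposition also covers uniform initial conditions, for which no quenching was observed in that work. It does not say that quenching is likely in that case.

## IV. ANALYTIC DISCUSSION

An agent with strategy $p$, facing a bar that is uncrowded with frequency $f$ independently of her choice, wins with frequency
$$w(p,f)=pf+(1-p)(1-f)=\tfrac12+(2p-1)(f-\tfrac12).$$
We put $\eta=|\theta-1/2|/4$. The letters $c$ and $C$ denote positive constants that may change from line to line. "By symmetry" refers to the exchange of going and staying.

### A. Survival of a strategy

**Lemma 1.** *Let $\sigma$ be a stopping time and $g>0$. Suppose that an agent with account $x$ wins with conditional probability at least $\theta+g$ on each day up to $\sigma$, as long as she keeps her strategy. The probability that she updates by day $\sigma$ is at most*
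$$\min\{1-g/(1-\theta),\ e^{-8gx}\}.$$
*If the hypothesis holds whenever her strategy lies in a fixed interval, then on $\{\sigma=\infty\}$ she almost surely updates finitely often.*

*Proof.* Her gains dominate a walk $S_k$ with independent steps $1-\theta$ and $-\theta$ of mean $g$. Hoeffding's lemma [14] states that $Ee^{\lambda X}\le e^{\lambda^2/8}$ for a centered variable with range of length 1. Hence $e^{-8gS_k}$ is a supermartingale, which gives the second bound.

Let $Z=\inf_{k\ge0}S_k$ and $Z_1=\inf_{k\ge1}S_k$. Both are integrable, $EZ_1=g+EZ$, and $Z=\min(0,Z_1)$. Therefore $E\max(0,Z_1)=g$. Since $Z_1\le1-\theta$, we get $P(Z_1>0)\ge g/(1-\theta)$, which is the first bound.

Finally, her successive strategies form a reflected random walk, which visits every interval infinitely often. The probability that $j$ visits to the given interval all end in an update by day $\sigma$ is at most $(1-g)^j$. ∎

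### B. Agents in a prescribed environment

Fix a sequence $v\in\{0,1\}^L$ and score the agents against $v_t$ instead of $u_t$. We call them *driven*. Driven agents are independent, and for $v=u$ they coincide with the true ones.

Consider one driven agent whose initial state $(p,x)$ has law $\nu$. Let $m(t)=Ep(t)$, and let $K(t)$ count her updates. We call $v$ *admissible* for $\nu$ if, for all $t\le L$,
$$v_t=1\Rightarrow m(t-1)\le\mu+\delta,\qquad v_t=0\Rightarrow m(t-1)\ge\mu-\delta .$$

Take for $\nu$ the initial law or, conditionally on the past, the empirical law of the agents at a stopping time. Fix $L$, finitely many bounded observables and a tolerance not exceeding $\delta/2$. Hoeffding's inequality and a union bound over the $2^L$ sequences give the following statement for large $N$.

**(C)** *With probability at least $1-e^{-cN}$, during the next $L$ days the population averages of these observables lie within the tolerance of their expectations for one agent driven by $v=u$. In particular $u$ is admissible and $|M(t)-m(t-1)|\le\delta$. The constant $c$ does not depend on $\nu$.*

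**Lemma 2.** *Let $\delta\le(1-\theta)/2$, let $v$ be admissible and let $s\le t$. If $v_{s+1}=\dots=v_t=1$, then $m(t)\ge m(s)-\delta$. Otherwise $m(t)\ge\mu-3\delta$. The symmetric upper bounds also hold.*

*Proof.* An update can lower the mean of $p$ only if it starts from $p>1-\delta$, and then by at most $\delta$. While $v=1$, Lemma 1 shows that each such strategy is abandoned with probability at most $1/2$. The expected number of these updates is at most 1, which proves the first claim. If $r\in(s,t]$ is the last crowded day, then $m(r)\ge m(r-1)-\delta\ge\mu-2\delta$, and the first claim applies from day $r$. ∎

### C. Quenching

*Proof of Theorem 1(a).* Here $\theta=1/2-4\eta$. Let $I=[1/2-\eta,1/2+\eta]$, and let $A_{-i}$ be the attendance without agent $i$. Unless $A_{-i}=n$, exactly one of her two actions wins. If $p_i\in I$, she therefore wins with probability at least $(1/2-\eta)[1-P(A_{-i}=n)]$.

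A sum of independent Bernoulli variables, $k$ of which have parameters in $I$, has atoms of size $O(k^{-1/2})$. Fix $k$ so that these atoms are at most $\eta$. Whenever $k+1$ agents are in $I$, every agent in $I$ then wins with probability at least $\theta+2\eta$.

Fix $D>0$. In any environment a driven agent wins, and loses, with probability at least $\min(p,1-p)$. Starting from a compact subset of $(0,1)$ of positive $P_0$ measure, she can lose for a fixed number of days, be carried into $I$ by her updates, and then win until $x\ge D$. The probability of this is bounded below uniformly in $v$. By (C), with probability tending to 1 there are $k+1$ such agents on a fixed day.

Let $\sigma$ be the first later day on which one of them updates. Lemma 1 gives $P(\sigma<\infty)\le(k+1)e^{-16\eta D}$, and shows that the system quenches on $\{\sigma=\infty\}$. Since $D$ is arbitrary, the claim follows. ∎

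*Proof of Theorem 1(b).* Consider first an agent driven by $v\equiv1$, who wins with probability $p$. By Lemma 1 she reaches a final strategy $p_\infty$. A walk with nonpositive drift eventually becomes negative, so $p_\infty>\theta$ and $x(t)\to\infty$ almost surely.

Put $\phi(p)=\max(p,\theta+\sqrt\delta+\delta)$. Only updates from $p\ge\theta+\sqrt\delta$ change $\phi$, each by at most $\delta$. By Lemma 1 their expected number is at most $\delta^{-1/2}$. Thus $E|\phi(p(t))-\phi(p_0)|\le\sqrt\delta$ for all $t\le\infty$. Since $0\le\phi(p)-\max(p,\theta)\le2\sqrt\delta$, we obtain Eq. (2) and $m(t)\le\mu_++3\sqrt\delta$.

Now let $4\zeta=\mu-\sup_t m(t)>0$ and fix a day $s$. With probability tending to 1, the first $s$ days of the true game are uncrowded. The true agents then coincide with these independent driven agents, and their mean strategy on day $s$ is at most $\mu-3\zeta$.

Let $\sigma$ be the first later day at whose end the mean strategy exceeds $\mu-\zeta$. Up to $\sigma$, crowding has conditional probability at most $e^{-cN}$, so agent $i$ wins with probability at least $p_i-e^{-cN}$. By Lemma 1 and dominated convergence, the expected fraction of agents that update in $(s,\sigma]$ is asymptotically at most
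$$r_s=E\exp\{-8\,x(s)\max(p(s)-\theta,0)\},$$
and $r_s\to0$ as $s\to\infty$. The event $\sigma<\infty$ requires this fraction to be at least $2\zeta$, so $\limsup_N P(\sigma<\infty)\le r_s/(2\zeta)$.

On $\{\sigma=\infty\}$ the system quenches, by Lemma 1. Only the fraction just estimated ends with a strategy different from that of day $s$. Letting $s\to\infty$ proves both claims. The other case follows by symmetry. ∎

This proof uses only $\mu>\sup_t m(t)$ for the agent driven by $v\equiv1$. That is a sufficient condition for quenching at any $\delta$.

*Proof of Proposition 1.* For $v\equiv1$, Eq. (2) gives $\lim m(t)\ge\mu_+-3\sqrt\delta>\mu+\delta$. A long enough initial run of ones is therefore inadmissible, and by symmetry so is a long initial run of zeros. Lemma 2 gives $|m(t)-\mu|\le3\delta$ for all large $t$, and (C) concludes the proof. ∎

### D. The limit of small steps

In this subsection and the next, $G<1$, so that $\theta=1/2+4\eta$. Let $\Lambda(t)$ be the total amount added to the account of a driven agent by resets. Each reset adds at most $1+d$. Under the assumption of Theorem 2(b) it also adds at least a constant $1/q$. Indeed, we can take $q=1/d$ if $d>0$. If $d=0$ and $\theta$ has denominator $q$, all accounts are multiples of $1/q$.

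Take any sequence $\delta_k\to0$, any initial laws, and admissible environments of lengths $L_k$ with $\delta_k^2L_k\to\infty$. Use the time $\tau=\delta^2t$, put $y=\delta^2x$, and rescale $K$ and $\Lambda$ by $\delta^2$. Along a subsequence the environments converge weakly-$*$ to a nonrandom function $f(\tau)\in[0,1]$, and the processes converge jointly in law, locally uniformly. We allow $y(0)=\infty$, in which case $K\equiv0$. The limit has three properties.

**(L1)** We have $p(\tau)=R(K(\tau))$, where $R=R(0)+B+U^0-U^1$ is a Brownian motion reflected in $[0,1]$. Here $B$ has variance $1/3$ per unit time, and $U^0,U^1$ are the boundary terms. Given $(p(\tau),y(\tau))$, the restarted process $R(K(\tau)+\cdot)$ is again such a motion. Moreover,
$$m(\tau)=m(0)+EU^0(K(\tau))-EU^1(K(\tau)).\tag{4}$$

**(L2)** We have $y\ge0$, and $K$ is constant on intervals where $y>0$. Almost everywhere (a.e.),
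$$y'=w(p,f)-\theta+\Lambda',\qquad \frac{\Lambda'}{1+d}\le K'\le1 .$$
Under the assumption of Theorem 2(b), also $K'\le q\Lambda'$.

**(L3)** Once $m$ equals $\mu$ it stays there. Also $f=1$ a.e. where $m<\mu$, and $f=0$ a.e. where $m>\mu$.

To verify these, write the strategy after $j$ updates as its initial value, plus the sum of the $j$ proposed steps, plus two reflection terms that grow only within $\delta$ of the endpoints. Donsker's theorem and the continuity of the reflection map give $R$. The rescaled $K$, $\Lambda$ and $y-y(0)$ are uniformly Lipschitz, hence tight. The steps not yet used on a given day are independent of the past, which gives the restart property. The sum of the steps already used has mean zero and bounded variance, which gives Eq. (4).

The number of wins differs from $\sum_t w(p(t-1),v_t)$ by a martingale whose rescaled size is $O(\delta)$. Since $w$ is affine in $v$ and $p$ converges uniformly, the rescaled sum converges to $\int w(p,f)$. An update leaves $y=\delta^2d\to0$. Together with the bounds on resets, this gives (L2). Property (L3) follows from Lemma 2 and admissibility.

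A Lipschitz function has derivative zero a.e. on its zero set. So (L2) implies
$$\Lambda'=(\theta-w(p,f))\,1_{\{y=0\}}\ \text{ a.e.},\qquad K'=0\ \text{ a.e. where } w(p,f)>\theta.\tag{5}$$

Set $\beta=(1+d)c_*/4$ and $\varepsilon=\eta c_*/2$. The next lemma is the core of the argument. It says that any positive mass of poor agents near $p=1/2$ prevents everybody from accumulating gains.

**Lemma 3.** *Suppose that $m\equiv\mu$, that $P(y(0)>H)\le\beta$ for some finite $H$, and that $P(|p(0)-1/2|\le\eta,\ y(0)\le1)>0$. Then:*

*(i) $1-\theta\le f\le\theta$ a.e. on $[1/\eta,\infty)$.*

*(ii) $\liminf_{\tau\to\infty}EK(\tau)/\tau\ge3c_*/4$, and there are arbitrarily large $\tau$ with $P(|p(\tau)-1/2|<\eta,\ y(\tau)=0)>2\varepsilon$.*

*(iii) If $K'\le q\Lambda'$, then $\int_{1/\eta}^\infty(\theta-f)=\int_{1/\eta}^\infty(f-1+\theta)=\infty$.*

*Proof of (i).* For $|p-1/2|\le3\eta$ we have $w\le\theta-\eta$, whatever $f$ is. The motion $R$ has positive probability of moving less than $\eta$ during $[0,\tau]$. Hence, for each $\tau\ge1/\eta$,
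$$P(|p(\tau)-1/2|\le2\eta,\ y(\tau)=0)>0.\tag{6}$$
Suppose that such a $\tau$ is a Lebesgue point of $f$, with value $f_0>\theta$. Then
$$e(h)=\int_\tau^{\tau+h}|f-f_0|=o(h).$$
We compare the two boundary terms of Eq. (4) on $[\tau,\tau+h]$ for small $h$, writing $\Delta$ for increments. We use $|w(p,f)-w(p,f_0)|\le|f-f_0|$.

*The boundary $p=0$.* Let $h_1=\eta h/(2+2d)$. Consider the event that the restarted $B$ stays within $\eta/4$ of the line $s\mapsto-2s/h_1$ on $[0,h_1]$. By the Cameron–Martin formula its probability is at least $e^{-C/h}$. For an agent in the event (6), it implies that $R$ stays below $1/2+3\eta$ during this time, and that $U^0$ grows by at least 1.

On these events $\Delta K\ge h_1$. Otherwise $p$ would remain below $1/2+3\eta$, where $w(p,f_0)\le\theta-\eta$. Since $y(\tau)=0$, this would give $\Delta\Lambda\ge\eta h-e(h)\ge\eta h/2$, and (L2) would give $\Delta K\ge h_1$, a contradiction. Therefore
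$$E\,\Delta U^0\ge c\,e^{-C/h}.\tag{7}$$

*The boundary $p=1$.* Choose $b\in(0,1)$ and $\kappa>0$ such that $w(p,f_0)\ge\theta+\kappa$ for $p\ge b$. An agent with $p(\tau)>b$ does not move. Indeed, as long as $p\ge b$ we have $y(\tau+s)\ge\kappa s-e(s)>0$ for $0<s\le h$, so $K$ is constant.

Any other agent must cross $[b,1]$ in order to contribute to $U^1$. By Eq. (5), while $p\ge b$ her clock $K$ runs only when $|f-f_0|\ge\kappa$. The clock time she spends in $[b,1]$ is thus at most $h_2=e(h)/\kappa+h^2$. The restarted $B$ must then rise by $1-b$ within a time $h_2$, somewhere in $[0,h]$. This has probability at most $Ch^{-1}e^{-c/h_2}$. Since $\Delta U^1$ has a bounded second moment, the Cauchy–Schwarz inequality gives
$$E\,\Delta U^1\le Ch^{-1/2}e^{-c/h_2}.\tag{8}$$

Because $h_2=o(h)$, the bound (8) is smaller than the bound (7) for small $h$. By Eq. (4) this contradicts $m\equiv\mu$. Hence $f\le\theta$ a.e., and the lower bound follows by symmetry.

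*Proof of (ii).* If $y(0)\le H$, then $\Lambda(\tau)\ge\int_0^\tau(\theta-w)-H$. For the other agents, $\Lambda(\tau)\ge0\ge\int_0^\tau(\theta-w)-\tau$. As $w$ is affine in $p$,
$$E\Lambda(\tau)\ge\int_0^\tau[\theta-w(\mu,f)]-H-\beta\tau .$$
By (i), after time $1/\eta$ the integrand is at least $(2\theta-1)\min(\mu,1-\mu)=(1+d)c_*$. This proves the first claim.

The motion $R$ is ergodic with uniform invariant law, and $K(\tau)\le\tau$. For a bounded function $g$ it follows that
$$E\int_0^\tau g(p)\,dK=E\int_0^{K(\tau)}g(R(s))\,ds=EK(\tau)\int_0^1g+o(\tau).\tag{9}$$
Take for $g$ the indicator of $|p-1/2|<\eta$ and use $K'\le1_{\{y=0\}}$. The time average of the probability in (ii) is then asymptotically at least $3\eta c_*/2=3\varepsilon$.

*Proof of (iii).* By (i) and Eq. (5), after time $1/\eta$ we have
$$K'\le q(\theta-w)\le q[(\theta-f)+(1-p)].$$
Suppose that the first integral in (iii) is finite, and take $g(p)=1/(1-p+r)$ with $r>0$. The left side of Eq. (9) is then at most $q\tau+O(1)$. Dividing by $\tau$ and using (ii) gives
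$$\tfrac34c_*\ln(1+1/r)\le q ,$$
which is false for small $r$. The second integral is treated by symmetry. ∎

We next show that the system enters the situation of Lemma 3. This is where the values $\mu_\pm$ appear.

**Lemma 4.** *Let $p(0)\sim P_0$, $y(0)=0$ and $\mu_-<\mu<\mu_+$. The hypotheses of Lemma 3 hold after a finite shift of the time origin.*

*Proof.* If $K(\infty)<\infty$, then $\Lambda$ is bounded and $p$ has a limit $\bar p$. Since $y\ge0$,
$$\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau w(\bar p,f)\ge\theta.\tag{10}$$

We first show that $m$ reaches $\mu$. If not, by continuity and symmetry we may assume $m<\mu$ at all times, so that $f=1$ and $w=p$. Once $p>\theta$, the account grows and the agent never moves again. Since $R$ eventually exceeds $\theta$, we have $K(\infty)<\infty$. Then $\bar p\ge\theta$ by Eq. (10), and $\bar p=p(0)$ if $p(0)>\theta$. Hence $\lim m\ge\mu_+>\mu$, a contradiction.

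We now show that $p$ hits $1/2$ with positive probability. Suppose it does not. Then $K(\infty)<\infty$ almost surely. Since $f$ is nonrandom and $\theta>1/2$, Eq. (10) forces either $\bar p\ge\theta$ almost surely or $\bar p\le1-\theta$ almost surely. By symmetry take the first case. Then $R$ almost surely reaches $[\theta,1]$ before $1/2$, which requires $p(0)\ge\theta$ almost surely.

It follows that $m(0)=\mu_+>\mu$, so $f=0$ on an initial interval. On that interval $w=1-p<1/2$, and by (L2) the clock $K$ exceeds a nonrandom positive value. The motion $R$ hits $1/2$ before that clock time with positive probability, a contradiction.

There is therefore a fixed $\tau_0$ with $P(|p(\tau_0)-1/2|<\eta/2)>0$, and $y(\tau_0)\le\tau_0$. Choose $\tau_1\ge\tau_0+\tau_0/\eta$ with $m(\tau_1)=\mu$. With positive probability $p$ stays within $\eta$ of $1/2$ on $[\tau_0,\tau_1]$, and then $y(\tau_1)=0$. As $y(\tau_1)\le\tau_1$ for every agent, the hypotheses hold at $\tau_1$ with $H=\tau_1$. ∎

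### E. Finite systems at long times

We return to $\delta>0$ and to unscaled variables. Call day $\ell$ *regular* for a driven agent if
$$|m(\ell)-\mu|\le3\delta,\qquad P\big(|p(\ell)-\tfrac12|<\eta,\ \delta^2x(\ell)<1\big)\ge2\varepsilon,\qquad EK(\ell)\ge\tfrac23c_*\ell .$$

**Lemma 5.** *(a) Assume the hypotheses of Theorem 2 and start from the initial law of the game. Given $T_0$ there is $T_1$ such that, for small $\delta$, every admissible sequence of length $\lfloor T_1\delta^{-2}\rfloor$ has a regular day $\ell\ge T_0\delta^{-2}$.*

*(b) Assume also that $d>0$ or $G$ is rational. Given $H$ there is $T_2\ge1$ such that the following holds for small $\delta$. Let $\nu$ be a law on attainable states with*
$$|m(0)-\mu|\le4\delta,\qquad \nu\big(|p-\tfrac12|<\eta,\ \delta^2x<1\big)\ge\varepsilon,\qquad \nu(\delta^2x>H)\le\beta.\tag{11}$$
*Every admissible sequence of length $\lfloor T_2\delta^{-2}\rfloor$ has a regular day $\ell$ such that, for all $p\in[0,1]$ and $0\le s<\ell$,*
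$$\sum_{t=1}^{\ell}[w(p,v_t)-\theta]\le-\delta^{-2},\qquad \sum_{t=s+1}^{\ell}[w(p,v_t)-\theta]\le\Big(\frac1\eta+1\Big)\delta^{-2}.\tag{12}$$

*Proof.* If either claim fails, there are counterexamples with $\delta_k<1/k$ and length $\lfloor k\delta_k^{-2}\rfloor$. Pass to a limit as in Section IV D. Lemma 3 applies, by Lemma 4 in case (a) and by Eq. (11) and (L3) in case (b).

By Lemma 3(ii) we can choose an arbitrarily large $\tau$ at which the last two conditions of regularity hold strictly in the limit. The set in the second condition is open, so both hold on day $\ell=\lfloor\tau\delta_k^{-2}\rfloor$ for large $k$. By Lemma 3(i), crowded and uncrowded days both occur before $\ell$. Lemma 2 then gives the first condition.

In case (b), Lemma 3(iii) lets us also require $\int_0^\tau[w(p,f)-\theta]\le-2$ for $p=0$ and $p=1$, and hence for all $p$. By Lemma 3(i), the integral over any subinterval is at most $1/\eta$. The rescaled sums converge to these integrals uniformly in $p$ and in the endpoints, so Eq. (12) holds for large $k$. This contradicts the choice of the counterexamples. ∎

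*Proof of Theorem 2.* We use (C) with tolerance $\min(\delta/2,\varepsilon,c_*/6)$. On a regular day $\ell$ the population has then made at least $c_*\ell N/2$ updates, and its empirical law satisfies the first two conditions in Eq. (11). With Lemma 5(a), this proves part (a).

For part (b), take $T_1$ from Lemma 5(a) with $T_0=1$. Put $H=2T_1+1/\eta+4$, take $T_2$ from Lemma 5(b), and let $\gamma=1/T_2$. Let $t_0$ be the first day supplied by Lemma 5(a). If the empirical law on day $t_j$ satisfies Eq. (11), let $t_{j+1}$ be the first day supplied by Lemma 5(b), counting from $t_j$. These are stopping times, and we call $(t_j,t_{j+1}]$ a *round*. The construction continues as long as (C) holds and the third condition in Eq. (11) is renewed. It remains to control that condition.

If the construction has reached $t_j$, then for all $p$ and all $s<t_j$,
$$\sum_{t=s+1}^{t_j}[w(p,u_t)-\theta]\le(H-2)\delta^{-2}-\gamma(t_j-s).\tag{13}$$
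Indeed, by Eq. (12) a complete round of length $\ell\le T_2\delta^{-2}$ contributes at most $-\gamma\ell$. There is at most one other piece, of length $\ell'$. If it is part of a round, it contributes at most $(1/\eta+2)\delta^{-2}-\gamma\ell'$. If it precedes $t_0$, it contributes at most $\ell'\le2T_1\delta^{-2}-\gamma\ell'$.

The indicator that agent $i$ wins on day $t$ equals $w(p_i(t-1),u_t)+X_i(t)$, where
$$X_i(t)=(2u_t-1)\,[a_i(t)-p_i(t-1)].$$
Call her *lucky* on day $t$ if, for some $s<t$,
$$\sum_{r=s+1}^tX_i(r)\ge\delta^{-2}+\gamma(t-s).\tag{14}$$
Apply Eq. (13) from her last update, or from day 0 if there was none. Her strategy has been constant since then, and her account started at $d$. If $d\delta^2\le1$, we conclude that $\delta^2x_i(t_j)>H$ only when she is lucky on day $t_j$.

To count lucky agents, fix a set $S$, condition on the past, and let $Y=\sum_{i\in S}[a_i(t)-p_i(t-1)]$. Harris's inequality [15] states that an increasing and a decreasing function of independent variables are nonpositively correlated. Here $Y$ increases and $u_t$ decreases with the actions. For $\lambda>0$ it follows that
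$$Ee^{\lambda(2u_t-1)Y}\le Eu_t\;Ee^{\lambda Y}+E(1-u_t)\;Ee^{-\lambda Y}\le e^{\lambda^2|S|/8}.\tag{15}$$

Fix a set of $\lceil\beta N\rceil$ agents and a starting day $s_i<t$ for each. Iterate Eq. (15) with $\lambda=4\gamma$, using on day $r$ the agents with $s_i<r$. By Markov's inequality, the probability that Eq. (14) holds for all of them is at most
$$\prod_i\exp\{-4\gamma\delta^{-2}-2\gamma^2(t-s_i)\}.$$
Summing over the $s_i$ and over the sets gives
$$P(\text{at least }\beta N\text{ agents are lucky on day }t)\le2^N\left(\frac{e^{-4\gamma/\delta^2}}{2\gamma^2}\right)^{\beta N}\le e^{-N}$$
for small $\delta$, because $\beta$ and $\gamma$ do not depend on $\delta$.

A union bound over days and rounds now shows, for $c$ small enough, that the construction continues beyond day $e^{cN}$ with probability at least $1-e^{-cN}$. Within each round Lemma 2 gives $|m-\mu|\le5\delta$, so $|M-\mu|\le6\delta$. Each round has an average $C_s$ of at least $c_*/2$. With $T=\max(T_1+1,4T_2)$, complete rounds cover at least half of any stretch considered in the theorem. This gives the bound $c_*/4$. ∎

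### F. Quenching by rare fluctuations

*Proof of Propositions 2 and 3.* Suppose that there is an open box $O\subset(0,1)^N$ of strategies in which every account wins with probability at least $\theta+g$ whenever it is scored, for some $g>0$. We claim that quenching then has positive probability.

On a day when everybody goes, everybody loses. A long run of such days has positive probability and makes each agent update as many times as we wish, so the box can be reached. From there, consider the process in which each update is conditioned to stay in $O$. By Lemma 1, applied to each account, it makes finitely many updates. Each conditioning is on an event of probability at least some $c>0$. Hence the true probability of at most $j$ further updates is at least $c^j$ times the corresponding probability for the conditioned process, and the latter is positive for large $j$. This proves the claim.

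In the GMG with $\mu>\theta$, take a small box around a common strategy in $(\theta,\mu)$. Each agent wins there with probability at least $p_i-e^{-cN}$, which exceeds $\theta$ for large $N$. The case $1-\mu>\theta$ is symmetric. If instead $\max(\mu,1-\mu)<\theta$, each day has at most $\max(n,N-n)<\theta N$ winners. Without resets the sum of the accounts would decrease linearly, so updating cannot stop.

In the BAM the two accounts of agent $i$ win with probabilities $P(A_{-i}\le n-1)$ and $P(A_{-i}\ge n+1)$, whose sum is at most 1. For $G\le1$, at any fixed strategies in $(0,1)$ one account has nonpositive drift and is scored infinitely often, so it eventually becomes negative. For $G>1$, take the common strategy $n/(N-1)$. By the central limit theorem both probabilities tend to $1/2>\theta$, and a small box around this point has the required property. ∎

## V. CONCLUSIONS

The quenching line of the GMG has a simple origin. While the bar is uncrowded, agents with $p>\theta$ essentially keep their strategies and the others wander until they reach $\theta$. The attendance then approaches $\mu_+$, and the system quenches if the bar can hold that many.

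If it cannot, and $G<1$, crowded days appear while some agents are still wandering. Their reflections at $p=0$ and $p=1$ must balance. This confines the frequency of uncrowded days to $[1-\theta,\theta]$, where no strategy makes a profit, and the self-organized state sustains itself. For $G>1$, strategies near $1/2$ are profitable at every frequency of crowding, and a large system quenches for all $\mu$.

Several questions remain open. We have not decided whether quenching is likely on the boundary itself, in particular on the segment $G=1$, although Proposition 1 gives the attendance there. For $d=0$ and irrational $G$, our proof of sustained updating covers arbitrary multiples of $\delta^{-2}$ days but not exponential times. We have not estimated the finite-size shift of the critical line, which can be large: Ref. [6] reports $\mu_{cr}=0.77$ for $N=101$ and $G=1$, and notes its dependence on $N$. Finally, our proofs concern the game of Refs. [6,7] and do not include the memory register of Refs. [3,5].
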